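\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,hyperref}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim*}{Claim}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\CLP}{\mathsf{CLP}}
\newcommand{\FL}{\mathsf{FL}}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\HS}{\mathsf{HS}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\PP}{\mathbb P}
\newcommand{\cK}{\mathcal K}
\newcommand{\sG}{\mathscr G}
\newcommand{\ba}{\mathbf a}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\res}{\mathbin\upharpoonright}
\newcommand{\forces}{\mathrel{\Vdash}}
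\newcommand{\tup}[1]{\langle#1\rangle}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rng}{rng}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Conc}{Con_c}

\title{Dilworth's problem without choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Dilworth's Congruence Lattice Problem asks whether every distributive algebraic lattice is the congruence lattice of a lattice. Wehrung proved in $\ZFC$ that the answer is no. We show that the problem is independent of $\ZF$. We construct a model in which Fra\"iss\'e limits exist without any countability assumption. In this model every distributive algebraic lattice is the congruence lattice of a locally finite, relatively complemented lattice, and the normal subgroup lattice of a locally finite group; every atomic theory has an atomic model; and every Scott set is a standard system. We also show that countable choice is enough for the negative answer to Dilworth's problem.
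\end{abstract}
\maketitle

\section{Introduction}
We usually call on the axiom of choice when we want something to exist. But it is also used for proving that things do not exist. Many representation theorems hold for countable objects, can be pushed to $\aleph_1$ with some effort, and fail at $\aleph_2$. To prove the failure one takes a supposed representation, chooses a great many of its elements, and finds among them a finite pattern which cannot occur. The object being represented may be perfectly concrete. The choices, however, are made in the representation, and we know very little about that.

The best known example comes from lattice theory. The congruences of a lattice $L$ form a distributive algebraic lattice, $\Con L$. The \emph{Congruence Lattice Problem}, which goes back to Dilworth in the 1940s, asks about the converse:
\begin{quote}
$\CLP$: Every distributive algebraic lattice is isomorphic to $\Con L$ for some lattice $L$.
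\end{quote}
Huhn \cite{Huhn} proved this for lattices with at most $\aleph_1$ compact elements. After some sixty years Wehrung \cite{Wehrung} refuted the general statement, and R\r{u}\v{z}i\v{c}ka \cite{Ruzicka} lowered the number of compact elements in the counterexample to $\aleph_2$. The counterexample is given by an explicit construction, but both proofs that it works use the axiom of choice. This leaves the status of the problem in $\ZF$ undecided. Is choice only a convenience here, or does the answer depend on it?\footnote{We have not seen this question in print in this form. The closest one we know is \cite[Problem~4]{TW}, which asks whether choice can be removed from a counterexample to a related lifting problem, and which we do not address.}

We show that the answer depends on it, and that very little choice is needed to decide it.

\begin{theorem*}\leavevmode
\begin{enumerate}
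\item If $\ZF$ is consistent, then so is $\ZF$ together with ``every distributive algebraic lattice is isomorphic to the congruence lattice of a locally finite, relatively complemented lattice with zero''.
\item $\ZF+\AC_\omega$ proves that $\CLP$ is false, where $\AC_\omega$ is the axiom of countable choice.
\end{enumerate}
In particular, $\CLP$ is independent of $\ZF$.
\end{theorem*}

The counterexample does not disappear because something happened to $\omega_2$. Our model can be made to agree with a given model of $\ZFC$ up to any prescribed rank, so Wehrung's lattice is still there, with the same subsets and the same well-orderings. It is represented by a lattice which lives far above it.

The reason is a general principle. In our model every class of finitely generated structures which is hereditary and has joint embedding and amalgamation has a Fra\"iss\'e limit, however many isomorphism types it contains. So whenever a countable representation theorem is proved by amalgamation, we can expect it to hold there for all sizes. We verify this for Schmidt's problem about normal subgroup lattices and for the existence of atomic models, both of which have counterexamples in $\ZFC$ \cite{RTW,LS}, and for Scott's problem about models of arithmetic.

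The model is obtained by a class-length iteration of symmetric extensions. Such iterations go back to Morris \cite{Morris} and were developed by Karagila \cite{K:Iterating,K:Morris}. We use a technique from Karagila's \cite[\S3, \S5]{K:Failures}: each step adds ground model Cohen subsets of a sufficiently large regular cardinal with finite supports, so that it preserves an initial segment of the universe, and later steps deal with the sets added by earlier ones. The general step in \cite{K:Failures} adds a copy of a structure which is already in the universe, and gets its symmetries from the automorphisms of that structure. In our case there may be nothing to copy. So the structure itself will be generic, the group will only permute indices, and amalgamation will take the place of automorphisms.

\subsection{Structure of this paper}
Section~\ref{sec:prelim} fixes our conventions for symmetric extensions and amalgamation classes. In Section~\ref{sec:model} we build the model, without assuming any general theory of iterations. The two parts of the main theorem are proved in Sections~\ref{sec:clp} and~\ref{sec:cc}, and the applications to model theory are in Section~\ref{sec:more}. The arguments in these three sections involve no forcing. We end with some questions, and with an appendix on the history of the problem.

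\section{Preliminaries}\label{sec:prelim}
We work in $\ZF$ unless we say otherwise. For forcing we follow \cite{Jech}. Our forcings are preorders with a maximum $1$, and stronger conditions are smaller. For a set of names $Y$, the name $\{\tup{1,\dot y}\mid\dot y\in Y\}$ is denoted by $Y^\bullet$, and similarly for pairs and finite sequences.

\subsection{Symmetric extensions with finite supports}
We only need one group. Let $\sG$ be the class of permutations of $\Ord\times\omega$ which move finitely many points and have the form $\pi(\beta,n)=\tup{\beta,\pi_\beta(n)}$. Let $\fix(E)$ consist of those $\pi\in\sG$ which fix $E$ pointwise.

Suppose that $\sG$ acts by automorphisms on a set forcing $\PP$, and that for some $\alpha$ the action of $\pi$ depends only on $\pi\res(\alpha\times\omega)$. The action extends to names by $\pi\dot x=\{\tup{\pi p,\pi\dot y}\mid\tup{p,\dot y}\in\dot x\}$. A \emph{support} of $\dot x$ is a finite set $E$ such that $\pi\dot x=\dot x$ for all $\pi\in\fix(E)$. If $E$ is a support, then so is $E\cap(\alpha\times\omega)$. A name is \emph{hereditarily symmetric} if it has a support and all the names appearing in it are hereditarily symmetric.

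The interpretations of these names by a generic filter form a transitive model of $\ZF$ containing the ground model, the \emph{symmetric extension} \cite[Lemma~15.51]{Jech}. Its forcing relation is obtained by letting the quantifiers range over the hereditarily symmetric names. This relation satisfies the truth lemma and the \emph{Symmetry Lemma}: $p$ forces $\varphi(\dot x)$ if and only if $\pi p$ forces $\varphi(\pi\dot x)$.

\subsection{Amalgamation classes and their diagrams}
A language is any set of relation and function symbols of finite, possibly zero, arity. It need not be well-orderable. We allow empty structures.

\begin{definition}
An \emph{amalgamation class} is a non-empty class $\cK$ of finitely generated structures in a fixed language, which is closed under isomorphisms and finitely generated substructures, and has the joint embedding and amalgamation properties. A \emph{limit} of $\cK$ is a structure $M$ such that
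\begin{enumerate}
\item every finitely generated substructure of $M$ is in $\cK$, and
\item if $K\subseteq K'$ are in $\cK$, then every embedding of $K$ into $M$ extends to an embedding of $K'$.
\end{enumerate}
We write $\FL$ for the statement ``every amalgamation class has a limit''.
\end{definition}

By joint embedding, the empty set generates the same structure in all the members of $\cK$, up to isomorphism. So every member of $\cK$ embeds into every limit. Fra\"iss\'e's theorem provides a limit when the language and the set of isomorphism types are countable (see \cite[\S7.1]{Hodges}).

Given a structure $K$ and a map $a\colon X\to K$, let $\diag(a)$ be the set of atomic formulas in the variables $v_x$, for $x\in X$, which are true under $a$. If $X$ is finite and $K\in\cK$ we call this a \emph{$\cK$-diagram on $X$}, and we regard $X$ as part of the diagram. For an injection $e\colon X'\to X$ put $\diag(a)\cdot e=\diag(a\circ e)$. This depends only on the diagram and on $e$. We speak of \emph{restriction} when $e$ is an inclusion, and of \emph{transport} when it is a bijection.

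We have $\diag(a)=\diag(b)$ exactly when $a(x)\mapsto b(x)$ extends to an isomorphism between the generated substructures. Therefore there is exactly one $\cK$-diagram on $\varnothing$. Moreover, by amalgamation, two $\cK$-diagrams on $X$ and $X'$ which agree on $X\cap X'$ are restrictions of one $\cK$-diagram on $X\cup X'$.

We identify $\cK$ with its code, which consists of the language and the set of $\cK$-diagrams on natural numbers. So $\FL$ is a single sentence. A diagram determines a structure, namely its terms modulo its equations, and an embedding of this structure into another such is given by finitely many terms. It follows that being the code of an amalgamation class, and being a $\cK$-diagram, are absolute between transitive models of $\ZF$.

It will be convenient to deal with many classes at once.

\begin{definition}
An \emph{$\alpha$-configuration} on a finite set $X$ is a finite function $t$ such that each $\cK\in\dom t$ is an amalgamation class in $V_\alpha$, and $t(\cK)$ is a $\cK$-diagram on a non-empty subset of $X$.
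\end{definition}

If $e\colon X'\to X$ is injective, we obtain $t\cdot e$ by pulling back each diagram, say on $Y$, to $e^{-1}[Y]$, and deleting the entries for which $e^{-1}[Y]$ is empty. Clearly $(t\cdot e)\cdot e'=t\cdot(e\circ e')$. The $\alpha$-configurations on natural numbers form a set. Note also that a configuration $t$ on $X$ is a configuration on any larger finite set, and as such its restriction to $X$ is $t$.

\begin{lemma}\label{lem:config}
Two $\alpha$-configurations on $X$ and $X'$ which agree on $X\cap X'$ are restrictions of one $\alpha$-configuration on $X\cup X'$.
\end{lemma}
\begin{proof}
Let $\cK$ occur in one of them, and let $Y\subseteq X$ and $Y'\subseteq X'$ carry the two $\cK$-diagrams, where a missing entry counts as the diagram on $\varnothing$. Then $Y\cap X'=Y'\cap X=Y\cap Y'$, and the diagrams agree on this set. Amalgamate them on $Y\cup Y'$, which meets $X$ in $Y$ and $X'$ in $Y'$. There are only finitely many $\cK$ to consider.
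\end{proof}

\section{Forcing all the Fra\"iss\'e limits}\label{sec:model}
This section is devoted to the following theorem.

\begin{theorem}\label{thm:model}
Let $V$ be a countable transitive model of $\ZFC$ and let $\lambda$ be an ordinal of $V$. There is a transitive model $N\supseteq V$ of $\ZF+\FL$ with the same ordinals, such that $V_\lambda^N=V_\lambda^V$.
\end{theorem}

As usual, applying the proof to finite fragments of $\ZFC$ shows that $\ZF+\FL$ is consistent if $\ZF$ is.

\subsection{The iteration}
The $\beta$th step adds $\omega$ Cohen subsets of a cardinal $\kappa_\beta$, together with a generic $\beta$-configuration on each finite set of them, and then forgets their enumeration.

Working in $V$, we define by recursion a forcing $\PP_\alpha$ with an action of $\sG$, a set of names $B_\alpha$, and a cardinal $\kappa_\alpha$. We write $\HS_\alpha$ for the class of hereditarily symmetric $\PP_\alpha$-names, and $\forces_\alpha$ for the forcing relation of the symmetric extension. We omit the checks on canonical names when no confusion can arise.

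\begin{definition}\label{def:P}
A condition in $\PP_\alpha$ is a finite partial function $p$ on $\alpha$ such that for every $\beta\in\dom p$ we have $p\res\beta\in\PP_\beta$ and $p(\beta)=\tup{s,c,\dot t}$, where for some $0<k<\omega$,
\begin{enumerate}
\item $s\colon k\to\omega$ is injective, and $c\colon k\to 2^{<\kappa_\beta}$,
\item $\dot t\in B_\beta$, and $p\res\beta\forces_\beta$ ``$\dot t$ is a $\beta$-configuration on $k$'',
\item $\supp(p\res\beta)$ is a support of $\dot t$.
\end{enumerate}
We denote $s$ and $\dot t$ by $s^p_\beta$ and $\dot t^p_\beta$, and $\supp p$ is $\{\tup{\beta,n}\mid\beta\in\dom p,\ n\in\rng s^p_\beta\}$. For a point $i=\tup{\beta,s(j)}$ of $\supp p$ we write $c^p(i)=c(j)$.

We let $q\leq p$ if $\supp p\subseteq\supp q$, if $c^p(i)\subseteq c^q(i)$ for all $i\in\supp p$, and if for all $\beta\in\dom p$,
\[q\res\beta\forces_\beta\dot t^q_\beta\cdot e=\dot t^p_\beta,\qquad\text{where $e$ is given by }s^q_\beta\circ e=s^p_\beta.\]
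Finally, if $p(\beta)=\tup{s,c,\dot t}$, then $(\pi p)(\beta)=\tup{\pi_\beta\circ s,c,\pi\dot t}$.
\end{definition}

Since $q\leq p$ implies $q\res\beta\leq p\res\beta$, this is a preorder, and its maximum is $\varnothing$. Each $B_\beta$ will be closed under $\sG$, and $e$ does not change when $\pi$ is applied to both conditions. So by induction and the Symmetry Lemma, $\sG$ acts on $\PP_\alpha$ by automorphisms, and the action of $\pi$ depends only on $\pi\res(\alpha\times\omega)$.

Given $\PP_\alpha$, let $\rho>0$ be the least ordinal with the following property.
\begin{itemize}
\item[$(*)$] If $\dot x\in\HS_\alpha$ and $p\forces_\alpha$ ``$\dot x$ has rank less than $\alpha$, or is an $\alpha$-configuration on a natural number'', then there are $q\leq p$ and $\dot y\in\HS_\alpha\cap V_\rho$ with $q\forces_\alpha\dot x=\dot y$.
\end{itemize}
Such $\rho$ exists. The objects in question form a set in the symmetric extension, so densely many conditions force that some particular name in $\HS_\alpha$ denotes this set, and it is enough to bound the rank of one such name for each of these conditions. Let $B_\alpha$ be the closure of $\HS_\alpha\cap V_\rho$ under $\sG$. Let $\kappa_\alpha$ be the least uncountable regular cardinal above $|V_\lambda|$, $|\PP_\alpha|$, $|B_\alpha|$, and all $\kappa_\beta$ for $\beta<\alpha$. This completes the recursion.

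For $\alpha<\delta$ we have $\PP_\alpha\subseteq\PP_\delta$, with the same order and action, and so $\HS_\alpha\subseteq\HS_\delta$. Let $\PP$ and $\HS$ be the unions over all the ordinals. We will use four basic properties of conditions.
\begin{enumerate}
\item[(P1)] If $\pi\in\fix(\supp p)$, then $\pi p=p$.
\item[(P2)] If $u\in\PP_\alpha$ and $u\leq p\res\alpha$, then $u\sqcap p=u\cup(p\setminus(p\res\alpha))$ is a condition, and it is a greatest lower bound of $u$ and $p$.
\item[(P3)] Lengthening some of the sequences $c^p(\beta,n)$ within $2^{<\kappa_\beta}$ gives a condition below $p$.
\item[(P4)] If $p\in\PP_\alpha$ and $E\subseteq\alpha\times\omega$ is finite, then $E\subseteq\supp q$ for some $q\leq p$ in $\PP_\alpha$.
\end{enumerate}
Indeed, (P1) is the purpose of clause (3) in Definition~\ref{def:P}. Both (P2) and (P3) follow by induction along $\dom p$, since clauses (2) and (3) remain true when $p\res\beta$ is strengthened. For (P4) we add one new point $\tup{\beta,n}$ at a time. Append $n$ to $s^p_\beta$, give it the empty binary sequence, and keep the name $\dot t^p_\beta$, using the empty name if $\beta\notin\dom p$. Then apply (P2) at $\beta+1$.

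From $(*)$ and (P4) we immediately get the next lemma.

\begin{lemma}\label{lem:name}
Suppose that $u\forces_\alpha$ ``some $\alpha$-configuration on $k$ satisfies $\varphi$'', where $\varphi$ has parameters in $\HS_\alpha$. Then there are $u'\leq u$ in $\PP_\alpha$ and $\dot t\in B_\alpha$ such that $\supp u'$ is a support of $\dot t$, and $u'$ forces that $\dot t$ is such a configuration.\qed
\end{lemma}

Let $G\subseteq\PP$ be a filter meeting every dense class which is definable over $V$ with parameters. By (P2), $\PP_\alpha$ is a complete suborder of $\PP_\delta$ for $\alpha<\delta$, and $G_\alpha=G\cap\PP_\alpha$ is $V$-generic for $\PP_\alpha$. Put
\[N_\alpha=\{\dot x^G\mid\dot x\in\HS_\alpha\},\qquad N=\bigcup_\alpha N_\alpha.\]
The $N_\alpha$ form an increasing chain of transitive models of $\ZF$ with the same ordinals, and $N_0=V$.

We define a forcing relation $\forces$ for $N$. For atomic $\varphi$, let $p\forces\varphi$ mean that $p\forces_\delta\varphi$, where $\delta$ is large enough for $p$ and the names in $\varphi$. By completeness the choice of $\delta$ does not matter. For connectives and quantifiers we use the usual clauses, with names ranging over $\HS$. For each formula this relation is definable in $V$. The usual inductions on formulas, starting from the atomic case for set forcing, give the truth lemma for $N$, the Symmetry Lemma, and the fact that $p\forces\varphi$ if and only if no extension of $p$ forces $\lnot\varphi$. None of this assumes that $N$ satisfies $\ZF$.

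\subsection{Amalgamating conditions}
The full generic extensions collapse cardinals, since the generic configurations exhibit every diagram in a countable list. The next two lemmas are the reason that $N$ does not see these lists.

\begin{lemma}\label{lem:amalg}
Suppose that $q,r\leq p$ and that $q\res\alpha$ and $r\res\alpha$ are compatible. Suppose also that every $i\in\supp q\cap\supp r$ outside $\alpha\times\omega$ lies in $\supp p$ and satisfies $c^q(i)\subseteq c^r(i)$. Then $q$ and $r$ are compatible.
\end{lemma}
\begin{proof}
Start with a common extension of $q\res\alpha$ and $r\res\alpha$ in $\PP_\alpha$, and go through the finitely many $\beta\geq\alpha$ in $\dom q\cup\dom r$ in increasing order. Given $u\in\PP_\beta$ below $q\res\beta$ and $r\res\beta$, we need a condition in $\PP_{\beta+1}$ below $q\res(\beta+1)$ and $r\res(\beta+1)$. If $\beta\notin\dom r$, then $u\sqcap(q\res(\beta+1))$ will do, and similarly if $\beta\notin\dom q$.

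Otherwise, let $s\colon k\to\omega$ enumerate $\rng s^q_\beta\cup\rng s^r_\beta$ injectively, and write $s^q_\beta=s\circ e^q$ and $s^r_\beta=s\circ e^r$. The two ranges meet exactly in $\rng s^p_\beta$, or not at all if $\beta\notin\dom p$. As $q,r\leq p$, the condition $u$ forces that $\dot t^q_\beta$ and $\dot t^r_\beta$, transported to these ranges, agree on the intersection. By Lemma~\ref{lem:config} in the symmetric extension, $u$ forces that some $\beta$-configuration $t$ on $k$ satisfies $t\cdot e^q=\dot t^q_\beta$ and $t\cdot e^r=\dot t^r_\beta$.

Take $u'$ and $\dot t$ from Lemma~\ref{lem:name}. Let $c(j)$ be the union of those among $c^q(\beta,s(j))$ and $c^r(\beta,s(j))$ which are defined. Then $u'\cup\{\tup{\beta,\tup{s,c,\dot t}}\}$ is the required condition.
\end{proof}

\begin{lemma}[Restriction Lemma]\label{lem:restrict}
Suppose that $q\leq p$, that $q\forces\varphi$, and that every name in $\varphi$ has a support contained in $(\alpha\times\omega)\cup\supp p$. Let $p'$ be obtained from $p$ by replacing $c^p(i)$ with $c^q(i)$ for each $i\in\supp p\setminus(\alpha\times\omega)$. Then $(q\res\alpha)\sqcap p'\forces\varphi$.

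In particular, if $q\forces\varphi$ and all the names in $\varphi$ are in $\HS_\alpha$, then $q\res\alpha\forces\varphi$.
\end{lemma}
\begin{proof}
Let $r\leq(q\res\alpha)\sqcap p'$. Pick $\pi\in\sG$ which fixes $(\alpha\times\omega)\cup\supp p$ pointwise and sends all other points of $\supp q$ outside of $\supp r$. Then $\pi q\forces\varphi$, and $\pi q\leq\pi p=p$ by (P1). We have $r\res\alpha\leq q\res\alpha=(\pi q)\res\alpha$. If $i\in\supp\pi q\cap\supp r$ is outside $\alpha\times\omega$, then $i\in\supp p$, and so $c^{\pi q}(i)=c^q(i)\subseteq c^r(i)$. By Lemma~\ref{lem:amalg}, $r$ is compatible with $\pi q$, so it does not force $\lnot\varphi$.

The last assertion is the case $p=\varnothing$.
\end{proof}

So once $\supp p$ supports our parameters, the only relevant information which can still be added from level $\alpha$ onwards lies in finitely many Cohen sequences, and that part of the forcing is highly closed.

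\subsection{Preserving initial segments}
\begin{lemma}\label{lem:small}
Let $Y\in V$ be a subset of $\HS_\alpha$ which is closed under $\sG$, with $|Y|<\kappa_\alpha$ in $V$. Then for every formula $\varphi$ and every $x\in N$,
\[\{\dot y^G\mid\dot y\in Y,\ N\models\varphi(\dot y^G,x)\}\in N_\alpha.\]
\end{lemma}
\begin{proof}
Fix a name $\dot x\in\HS$ for $x$. Say that $p$ is \emph{good} if $\supp p$ is a support of $\dot x$, and for each $\dot y\in Y$ the conditions $u\leq p\res\alpha$ in $\PP_\alpha$ for which $u\sqcap p$ decides $\varphi(\dot y,\dot x)$ are dense below $p\res\alpha$.

We claim that the good conditions are dense. By (P4) we may start with $p_0$ such that $\supp p_0$ is a support of $\dot x$. List the pairs $\tup{u,\dot y}\in\PP_\alpha\times Y$ with $u\leq p_0\res\alpha$ as $\tup{u_\xi,\dot y_\xi}$ for $\xi<\mu$, where $\mu<\kappa_\alpha$. We define a decreasing sequence $\tup{p_\xi\mid\xi\leq\mu}$, changing only the sequences $c(i)$ for $i\in\supp p_0\setminus(\alpha\times\omega)$. At limit steps we take their unions, which is possible since each $\kappa_\beta$ with $\beta\geq\alpha$ is regular and larger than $\mu$. Given $p_\xi$, take $q\leq u_\xi\sqcap p_\xi$ deciding $\varphi(\dot y_\xi,\dot x)$, and let $p_{\xi+1}$ be the condition $p'$ which the Restriction Lemma gives for $p_\xi$ and $q$.\footnote{There is only a set of possible values for the $p_\xi$, so no global choice is involved.} Then $q\res\alpha\leq u_\xi$, and $(q\res\alpha)\sqcap p_{\xi+1}$ decides $\varphi(\dot y_\xi,\dot x)$. So does its extension $(q\res\alpha)\sqcap p_\mu$, and therefore $p_\mu$ is good.

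Now take a good $p\in G$ and let
\[\dot z=\{\tup{u,\dot y}\in\PP_\alpha\times Y\mid u\leq p\res\alpha,\ u\sqcap p\forces\varphi(\dot y,\dot x)\}.\]
Every $\pi\in\fix(\supp p)$ fixes $p$, $\dot x$ and the set $Y$, so it fixes $\dot z$. Hence $\dot z\in\HS_\alpha$. If $u\in G_\alpha$ is below $p\res\alpha$, then $u\sqcap p\in G$ by (P2), and for each $\dot y\in Y$ some condition of this form decides $\varphi(\dot y,\dot x)$. By the truth lemma $\dot z^G$ is the set we want.
\end{proof}

\begin{lemma}\label{lem:ZF}
$N\models\ZF$. Moreover, $V_\lambda^N=V_\lambda^V$, and $V_\alpha^N=V_\alpha^{N_\alpha}$ for every $\alpha$.
\end{lemma}
\begin{proof}
Read $V_\eta^N$ as the collection of members of $N$ of rank less than $\eta$. We show by induction on $\eta\leq\alpha$ that $V_\eta^N=V_\eta^{N_\alpha}$. Only the successor step needs an argument. If $x\in N$ and $x\subseteq V_\eta^{N_\alpha}$, then by $(*)$ every element of $x$ has a name in $B_\alpha$. So $x\in N_\alpha$ by Lemma~\ref{lem:small}, applied to $B_\alpha$ and the formula $y\in x$. The same induction with $N_0$ and $Y=\{\check y\mid y\in V_\lambda^V\}$ shows that $V_\lambda^N=V_\lambda^V$.

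As an increasing union of transitive models of $\ZF$, $N$ satisfies Extensionality, Foundation, Pairing, Union and Infinity, and it computes ranks correctly. Power Set follows from the previous paragraph. For Separation from a set $\dot X^G$, let $Y$ be the closure under $\sG$ of the names appearing in $\dot X$. Take $\alpha$ with $Y\subseteq\HS_\alpha$ and $|Y|<\kappa_\alpha$, and apply Lemma~\ref{lem:small} to the conjunction of the given formula with $y\in\dot X^G$.

For Collection, let $\dot X,\dot x\in\HS_\alpha$ and let $\varphi(y,z,x)$ be a formula. Let $\psi(y,\gamma,x)$ say that $\gamma$ is the least rank of a set $z$ satisfying $\varphi(y,z,x)$. For each $u\in\PP_\alpha$ and each $\dot y$ appearing in $\dot X$, there is at most one $\gamma$ with $u\forces\psi(\dot y,\check\gamma,\dot x)$. By Replacement in $V$, all of these ordinals are below some $\delta$. If $N\models\psi(\dot y^G,\gamma,\dot x^G)$, then some $q\in G$ forces this, and by the Restriction Lemma so does $q\res\alpha$. Hence $\gamma<\delta$. So $V_\delta^N$, which is an element of $N$, contains a witness for every $y\in\dot X^G$ that has one.
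\end{proof}

\subsection{The generic limits}
\begin{proof}[Proof of Theorem~\ref{thm:model}]
It remains to show that $N\models\FL$. Let $\cK$ be an amalgamation class in $N$, and take $\alpha$ with $\cK\in V_\alpha^N$. By Lemma~\ref{lem:ZF} and absoluteness, $\cK$ is an amalgamation class in $N_\alpha$. Consider the following names, where $p$ ranges over $\PP_{\alpha+1}$:
\begin{align*}
\dot x_n&=\{\tup{p,\check\xi}\mid\tup{\alpha,n}\in\supp p,\ c^p(\alpha,n)(\xi)=1\},\\
\dot\Gamma&=\{\tup{p,\tup{\tup{\dot x_{s(j)}\mid j\in\dom s}^\bullet,\dot t}^\bullet}\mid p(\alpha)=\tup{s,c,\dot t}\}.
\end{align*}
For every $\pi\in\sG$ we have $\pi\dot x_n=\dot x_{\pi_\alpha(n)}$ and $\pi\dot\Gamma=\dot\Gamma$, so these names are in $\HS$. By (P3) and (P4), the sets $x_n=\dot x_n^G$ are pairwise distinct.

Each member of $\dot\Gamma^G$ is an injective finite sequence together with a configuration on its domain, which we transport to its range. Since $G_{\alpha+1}$ is a filter, any two of the resulting configurations are restrictions of a third. Therefore $N$ contains the set $A=\{x_n\mid n<\omega\}$, and a map which assigns a configuration $t_X$ to each finite $X\subseteq A$ and commutes with restrictions.

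Let $A_\cK=\{x\in A\mid\cK\in\dom t_{\{x\}}\}$. For a finite $X\subseteq A_\cK$ let $\Delta_X=t_X(\cK)$, with $\Delta_\varnothing$ the unique diagram on $\varnothing$. This is a $\cK$-diagram on all of $X$, and these diagrams cohere. So in $N$ we can form the structure $M$ of terms in the variables $v_x$, for $x\in A_\cK$, modulo the equations in $\bigcup_X\Delta_X$, with the relations read off from the same union. The natural map $a\colon A_\cK\to M$ satisfies $\diag(a\res X)=\Delta_X$. Every finitely generated substructure of $M$ is contained in the one generated by some $a[X]$, and so it belongs to $\cK$.

\begin{claim*}
If $X\subseteq A_\cK$ is finite, and $\Delta$ is a $\cK$-diagram on a finite set $Z\supseteq X$ which restricts to $\Delta_X$, then there is an injection $h\colon Z\to A_\cK$, fixing $X$ pointwise, with $\diag(a\circ h)=\Delta$.
\end{claim*}

We may assume $Z\neq\varnothing$. List $X$ as $x_{n_0},\dots,x_{n_{j-1}}$ and identify $Z$ with a natural number $l$ so that $x_{n_i}$ becomes $i$. Transport $t_X$ to $j$ and set its value at $\cK$ to be $\Delta$. The result is an $\alpha$-configuration $t$ on $l$, which belongs to $N_\alpha$ and so has a name $\dot t\in\HS_\alpha$. Take $p\in G_{\alpha+1}$ with $\alpha\in\dom p$ and $n_0,\dots,n_{j-1}\in\rng s^p_\alpha$, and define $e$ on $j$ by $s^p_\alpha(e(i))=n_i$. Strengthening $p\res\alpha$ within $G_\alpha$, we may assume that it forces that $\dot t$ is an $\alpha$-configuration on $l$ whose restriction to $j$ is $\dot t^p_\alpha\cdot e$.

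Given $q\leq p$ in $\PP_{\alpha+1}$, pick distinct $n_j,\dots,n_{l-1}$ outside $\rng s^q_\alpha$. Then $q\res\alpha$ forces that $\dot t^q_\alpha$ and $\dot t$, transported to $\rng s^q_\alpha$ and $\{n_i\mid i<l\}$, agree on the intersection. By Lemmas~\ref{lem:config} and~\ref{lem:name} there are $r\leq q$ in $\PP_{\alpha+1}$ and an injection $e'$ with $s^r_\alpha(e'(i))=n_i$ for $i<l$, such that $r\res\alpha\forces_\alpha\dot t^r_\alpha\cdot e'=\dot t$. By genericity there is such an $r$ in $G$, for some $n_j,\dots,n_{l-1}$. The map $h(i)=x_{n_i}$ proves the claim.

Finally, let $K\subseteq K'$ be in $\cK$ and let $f\colon K\to M$ be an embedding. Take a finite $X$ such that the substructure $K_1$ generated by $a[X]$ contains $f[K]$. By amalgamation there are $K_2\supseteq K_1$ in $\cK$ and an embedding $g\colon K'\to K_2$ extending $f$. Extend $a\res X$ to a map $b\colon Z\to K_2$, with $Z$ finite, whose range generates $K_2$. The claim, applied to $\diag(b)$, gives an embedding of $K_2$ into $M$ which is the identity on $K_1$. It lies in $N$, as it is determined by the finite map $h$. Its composition with $g$ extends $f$, so $M$ is a limit of $\cK$ in $N$.
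\end{proof}

\section{First application: congruence lattices}\label{sec:clp}
Recall that a lattice is \emph{algebraic} if it is complete and every element is the join of the compact elements below it. Fix a distributive algebraic lattice $D$, and let $S$ be its set of compact elements. Then $S$ contains $0$ and is closed under finite joins.

We will find an amalgamation class whose limits have congruence lattice $D$. The two lemmas below are forms of known results. The first is related to Pudl\'ak's lemma on finite subsemilattices \cite{Pudlak}, and the second is a weak version of the congruence amalgamation theorems of T\r{u}ma \cite{Tuma} and of Gr\"atzer, Lakser and Wehrung \cite{GLW}, whose use of products of simple lattices we follow. We include proofs, since we must be sure that no choice is used.

\subsection{Finite algebras with distances}
Groups come at no extra cost, so in this section ``algebra'' means either ``lattice with zero'' throughout, or ``group'' throughout. Zero, or the neutral element, is a constant of the language. A \emph{basic} algebra is, respectively, the lattice of partitions of a finite set with at least two points, or a finite alternating group of degree at least five. We use the following classical facts. They are arithmetical statements, and so they are theorems of $\ZF$.
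\begin{enumerate}
\item[(A1)] The finite algebras have the amalgamation property. (For lattices with zero see \cite[\S3.1]{GLW}, and for groups \cite{Neumann}.)
\item[(A2)] Every finite algebra embeds into a basic one. (For lattices this is the theorem of Pudl\'ak and T\r{u}ma \cite{PT}. To preserve zero, pass to the interval above its image, which is again a partition lattice.)
\item[(A3)] Every congruence of a finite product of basic algebras is the kernel of the projection onto a subproduct. (Partition lattices are simple \cite{Ore}, and congruences of a finite product of lattices are products of congruences. The groups are simple and nonabelian.)
\end{enumerate}
We also use the fact that partition lattices, and hence their finite products, are relatively complemented \cite{Ore}.

A \emph{distance} on an algebra $K$ is a map $d\colon K\times K\to S$ such that $d(x,y)=0$ exactly when $x=y$, and $\theta_s=\{\tup{x,y}\mid d(x,y)\leq s\}$ is a congruence for each $s\in S$. We view an algebra with a distance as a structure with an additional binary relation $\theta_s$ for each $s\in S$. The embeddings of such structures are exactly the homomorphisms which preserve distances. Let $\cK_S$ be the class of finite algebras with a distance.

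\begin{lemma}\label{lem:weights}
Let $F\subseteq S$ be a finite set which contains $0$ and is closed under joins. There are $s_m\in S$, for $m\in F$, such that $a=\bigvee\{s_m\mid m\in F,\ a\nleq m\}$ for every $a\in F$.
\end{lemma}
\begin{proof}
Let $e_m=\bigwedge\{b\in F\mid b\nleq m\}$, computed in $D$. Fix $a\in F$ and let $F_a=\{m\in F\mid a\nleq m\}$. Clearly $e_m\leq a$ for $m\in F_a$. By distributivity, $\bigvee_{m\in F_a}e_m$ is the meet of the elements $m_f=\bigvee_{m\in F_a}f(m)$, where $f\colon F_a\to F$ ranges over the maps satisfying $f(m)\nleq m$ for all $m$. If $a\nleq m_f$, then $m_f\in F_a$ and $f(m_f)\leq m_f$, which is impossible. Therefore $a=\bigvee_{m\in F_a}e_m$.

Since $a$ is compact, there are compact $s_{m,a}\leq e_m$ with $a=\bigvee_{m\in F_a}s_{m,a}$. Put $s_m=\bigvee\{s_{m,a}\mid a\in F,\ a\nleq m\}$, and note that $s_{m,a}\leq s_m\leq e_m$.
\end{proof}

\begin{lemma}\label{lem:KS}
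$\cK_S$ is an amalgamation class. Moreover, every $K\in\cK_S$ has an extension $K'\in\cK_S$ which is a product of basic algebras and has the following property. If $x,y,u_i,v_i\in K$ and $d(x,y)\leq\bigvee_{i<n}d(u_i,v_i)$, then $\tup{x,y}$ is in the congruence of $K'$ generated by the pairs $\tup{u_i,v_i}$.
\end{lemma}
\begin{proof}
Given $F$ and $s_m$ as in Lemma~\ref{lem:weights}, let $J=\{m\in F\mid s_m\neq0\}$. Any product $\prod_{m\in J}L_m$ of finite algebras carries the distance $\bigvee\{s_m\mid x_m\neq y_m\}$, since $\theta_s$ is then the kernel of the projection onto the coordinates with $s_m\nleq s$. Suppose that the distances in $K$ lie in $F$, and that $g_m\colon K\to L_m$ is a homomorphism with kernel $\theta_m$ for each $m\in J$. Then $g=\tup{g_m\mid m\in J}$ is an embedding, because
\[d(g(x),g(y))=\bigvee\{s_m\mid m\in J,\ d(x,y)\nleq m\}=d(x,y).\]

For amalgamation, let $K_0\subseteq K_1,K_2$ be in $\cK_S$, and let $F$ contain all their distances. For each $m\in J$ the algebra $K_0/\theta_m$ embeds naturally into $K_1/\theta_m$ and $K_2/\theta_m$. Let $L_m$ be an amalgam given by (A1). We obtain embeddings of $K_1$ and $K_2$ into $\prod_{m\in J}L_m$ which agree on $K_0$. Joint embedding is amalgamation over the one-element algebra, and the other requirements are clear.

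For the second assertion, let $F$ contain the distances in $K$, use (A2) to embed $K/\theta_m$ into a basic algebra $L_m$, and let $K'=\prod_{m\in J}L_m$. By (A3), the congruence generated by the pairs $\tup{u_i,v_i}$ is the kernel of the projection onto some set of coordinates $J'$. If $m\in J'$, then $d(u_i,v_i)\leq m$ for all $i<n$. So $d(x,y)\leq m$, which means that $x$ and $y$ agree at $m$.
\end{proof}

\subsection{The congruences of a limit}
\begin{theorem}\label{thm:con}
If $L$ is a limit of $\cK_S$, then $L$ is a locally finite algebra and $\Con L\cong D$. In the case of lattices, $L$ is relatively complemented.
\end{theorem}
\begin{proof}
All the finitely generated substructures of $L$ are in $\cK_S$. So $L$ is a locally finite algebra, and its relations come from a distance $d$. This distance is onto $S$: for $s\neq0$, a two-element algebra whose points are at distance $s$ is in $\cK_S$, and so it embeds into $L$.

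For $e\in D$ let $\theta_e=\{\tup{x,y}\mid d(x,y)\leq e\}$. This is a congruence, being the directed union of the $\theta_s$ for compact $s\leq e$. Since $d$ is onto $S$ and $D$ is algebraic, $\theta_e\subseteq\theta_{e'}$ if and only if $e\leq e'$.

Let $\theta$ be any congruence of $L$, and put $e=\bigvee\{d(u,v)\mid\tup{u,v}\in\theta\}$. Then $\theta\subseteq\theta_e$. Conversely, if $d(x,y)\leq e$, then by compactness $d(x,y)\leq\bigvee_{i<n}d(u_i,v_i)$ for some $\tup{u_i,v_i}\in\theta$. Let $K$ be generated by $x$, $y$ and all the $u_i,v_i$. Since $L$ is a limit, we may assume that the extension $K'$ from Lemma~\ref{lem:KS} is a substructure of $L$. The restriction of $\theta$ to $K'$ is a congruence containing the pairs $\tup{u_i,v_i}$, so it contains $\tup{x,y}$. Hence $\theta=\theta_e$, and $e\mapsto\theta_e$ is an isomorphism.

In the same way every finite subset of $L$ lies in a subalgebra which is a finite product of basic algebras. For lattices this provides the relative complements.
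\end{proof}

\begin{corollary}\label{cor:clp}
Assume $\FL$. Then every distributive algebraic lattice is isomorphic to the congruence lattice of a locally finite, relatively complemented lattice with zero, and to the lattice of normal subgroups of a locally finite group.\qed
\end{corollary}

Together with Theorem~\ref{thm:model}, this proves the first part of the main theorem.

\section{A little choice goes a long way}\label{sec:cc}
Finite supports destroy countable choice, and one might hope that a more careful construction would preserve it, or even Dependent Choice. After all, the proofs in \cite{Wehrung,Ruzicka} begin with at least $\aleph_2$ choices. We show that this is impossible.

The algebra in this section is Wehrung's \cite{Wehrung}, and the idea of iterating free triples in place of one large free set is R\r{u}\v{z}i\v{c}ka's \cite{Ruzicka}. What we add is a form of Kuratowski's free set theorem which does not need the witnesses to be chosen in advance.

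\subsection{Free triples}
\begin{lemma}\label{lem:free}
Assume $\AC_\omega$. Let $\tup{W_\nu\mid\nu<\omega_2}$ be pairwise disjoint non-empty sets, and let $\Psi$ assign a finite subset of $\omega_2$ to every unordered pair from their union. Then there are distinct $\nu_0,\nu_1,\nu_2$ and $w_i\in W_{\nu_i}$ such that $\nu_i\notin\Psi(w_j,w_k)$ whenever $\{i,j,k\}=\{0,1,2\}$.
\end{lemma}
\begin{proof}
Choose $a_n\in W_n$ for $n<\omega$. For $\omega\leq\nu<\omega_2$ and $w\in W_\nu$, let $C(w)=\bigcup_{n<\omega}\Psi(a_n,w)$, and let $E_\nu=\bigcap\{C(w)\mid w\in W_\nu\}$. These are countable sets of ordinals. Using their increasing enumerations we see that $\bigcup\{E_\nu\mid\omega\leq\nu<\omega_1\}$ has size at most $\aleph_1$. Pick $\eta\in[\omega_1,\omega_2)$ outside this union, and then $\xi\in[\omega,\omega_1)$ outside $E_\eta$.

Since $\eta\notin E_\xi$, there is $w\in W_\xi$ with $\eta\notin C(w)$. Since $\xi\notin E_\eta$, there is $w'\in W_\eta$ with $\xi\notin C(w')$. For any $n\in\omega\setminus\Psi(w,w')$, the triple $a_n,w,w'$ is as required.
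\end{proof}

\subsection{Wehrung's semilattice}
For an infinite ordinal $\Omega$, let $S(\Omega)$ be the semilattice denoted by $\mathcal G(\Omega)$ in \cite[\S4]{Wehrung}. We need the following properties.
\begin{enumerate}
\item[(W1)] $S(\Omega)$ is a distributive join-semilattice with $0\neq1$. For each $\xi<\Omega$ it has elements $\ba^\xi_0,\ba^\xi_1$ with $\ba_0^\xi\vee\ba_1^\xi=1$.
\item[(W2)] Every $\bu\in S(\Omega)$ has a finite support $\supp\bu\subseteq\Omega$, with $\supp0=\varnothing$ and $\supp(\bu\vee\bv)\subseteq\supp\bu\cup\supp\bv$. Every map $\sigma\colon\Omega\to\Omega$ which moves finitely many points induces an endomorphism $\hat\sigma$ preserving $0$, with $\hat\sigma\ba^\xi_k=\ba_k^{\sigma(\xi)}$ and $\supp\hat\sigma\bu\subseteq\sigma[\supp\bu]$.
\item[(W3)] If $\hat\sigma\bu=0$, then $\bu=0$.
\item[(W4)] Let $\alpha_0,\alpha_1,\delta<\Omega$ be distinct, and let $k<2$. Suppose that $\bu_j\leq\ba^\delta_j$, $\bu_j\leq\ba_k^{\alpha_j}$ and $\alpha_{1-j}\notin\supp\bu_j$ for $j<2$. If $\bw\leq\bu_0\vee\bu_1$ and $\delta\notin\supp\bw$, then $\bw=0$.
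\end{enumerate}

Here (W1) and (W2) come from the definition of the functor $\mathcal G$ and \cite[Corollary~4.2]{Wehrung}, and (W4) is the Evaporation Lemma \cite[Lemma~4.4]{Wehrung}. Property (W3) is read off the construction in \cite[\S3]{Wehrung}, as follows. The semilattice is the union of a chain $S_0\subseteq S_1\subseteq\cdots$, where $S_0$ is generated by the non-zero elements $\ba^\xi_k$, and each element of $S_{n+1}$ is a finite join of elements ${\bowtie}(\bu,\bv,\bw)$ with $\bu,\bv,\bw\in S_n$ and $\bw\leq\bu\vee\bv$. By definition such an element is $0$ exactly when $\bu=0$ or $\bw=0$, and $\hat\sigma$ commutes with $\bowtie$. So (W3) follows by induction on $n$.

The construction is an explicit recursion on finite sets, and it is absolute between transitive models of $\ZF$. Thus $S(\Omega)$ and the maps $\hat\sigma$ are constructible, and (W1)--(W4) hold in $\ZF$. The ideals of $S(\Omega)$ form a distributive algebraic lattice whose compact elements are the principal ideals. The compact elements of $\Con L$ are the finitely generated congruences, and we write $\Conc L$ for their semilattice. So the next theorem gives the second part of the main theorem.

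\begin{theorem}\label{thm:cc}
Assume $\AC_\omega$. Then there is no lattice $L$ with $\Conc L\cong S(\omega_2)$.
\end{theorem}
\begin{proof}
Suppose that $L$ is such a lattice, and identify the two semilattices. Let $d(x,y)$ be the congruence generated by $\tup{x,y}$. We will use the inequalities
\[d(x,z)\leq d(x,y)\vee d(y,z),\qquad d(x\vee x',y\vee y')\leq d(x,y)\vee d(x',y'),\]
and the fact that $d(y,y')\leq d(x,z)$ when $y,y'\in[x,z]$. Since $0\neq1$, we can fix two elements $\bot<\top$ of $L$. Let $\varepsilon(i)\in\{0,1\}$ be the parity of $i$.

A \emph{path} of length $n$ consists of a label $\xi<\omega_2$ and a sequence $z_0=\bot,z_1,\dots,z_n=\top$ in $[\bot,\top]$ with $d(z_i,z_{i+1})\leq\ba^\xi_{\varepsilon(i)}$ for all $i<n$. Every $\xi$ labels some path. Indeed, $\tup{\bot,\top}\in\ba_0^\xi\vee\ba_1^\xi$ gives such a sequence in $L$, and $x\mapsto(x\vee\bot)\wedge\top$ moves it into the interval. By $\AC_\omega$, $\omega_2$ is not a countable union of sets of size at most $\aleph_1$. So for some $n$ the set $X^*$ of labels of paths of length $n$ has size $\aleph_2$. From now on all paths have length $n$.

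\begin{claim*}
For every $m\leq n$ and every $X\subseteq X^*$ of size $\aleph_2$, there is a finite non-empty set $F$ of paths with labels in $X$ such that $\bigvee_{z\in F}z_{n-m}=\top$.
\end{claim*}

For $m=n$ this says that $\bot=\top$, so the claim gives the desired contradiction. We prove it by induction on $m$, the case $m=0$ being trivial.

Assume the claim for some $m<n$. Partition $X$ into sets $X_\nu$ of size $\aleph_2$, for $\nu<\omega_2$. Let $W_\nu$ be the set of \emph{all} $F$ which witness the claim for $m$ and $X_\nu$. These sets are non-empty and pairwise disjoint. Given $F$ and $F'$, the entries of the paths in $F\cup F'$ generate a finite join-subsemilattice of $L$. Let $\Psi(F,F')$ be the set of $\nu$ such that $X_\nu$ meets $\supp d(x,y)$ for some $x,y$ in this subsemilattice. It is finite, so Lemma~\ref{lem:free} gives us a free triple $F_j\in W_{\nu_j}$, for $j<3$.

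Put $k=\varepsilon(n-m-1)$. For $j<2$, let $A_j\subseteq X_{\nu_j}$ be the set of labels in $F_j$, and let $x_j=\bigvee_{z\in F_j}z_{n-m-1}$. Since $\bigvee_{z\in F_j}z_{n-m}=\top$, we have $d(x_j,\top)\leq\bigvee_{\xi\in A_j}\ba^\xi_k$. Fix a path $z\in F_2$ and let $\delta$ be its label. As in Wehrung's Erosion Lemma \cite[Lemma~5.1]{Wehrung}, define
\[\bu_j=\bigvee\{d(z_i\vee x_j,z_{i+1}\vee x_j)\mid i<n,\ \varepsilon(i)=j\},\qquad\bw=d(x_0\vee x_1,\top).\]
Each term in $\bu_j$ is below both $d(z_i,z_{i+1})$ and $d(x_j,\top)$. Moreover, the elements $z_i\vee x_0\vee x_1$ lead from $x_0\vee x_1$ to $\top$, and the distance at the $i$th step is below $\bu_{\varepsilon(i)}$. Therefore
\[\bu_j\leq\ba^\delta_j,\qquad\bu_j\leq\bigvee_{\xi\in A_j}\ba_k^\xi,\qquad\bw\leq\bu_0\vee\bu_1.\]
Now $\bu_j$ is computed from $F_j$ and $F_2$, while $\bw$ is computed from $F_0$ and $F_1$. As the triple is free, $\supp\bu_j$ is disjoint from $A_{1-j}$, and $\delta\notin\supp\bw$.

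Pick $\alpha_j\in A_j$, and let $\sigma$ send all of $A_j$ to $\alpha_j$, for $j<2$, and fix all other points. By (W2), the elements $\hat\sigma\bu_0$, $\hat\sigma\bu_1$ and $\hat\sigma\bw$ satisfy the assumptions of (W4). So $\hat\sigma\bw=0$, and $\bw=0$ by (W3). This means that $x_0\vee x_1=\top$, so $F_0\cup F_1$ witnesses the claim for $m+1$ and $X$.
\end{proof}

The theorem also explains why a proper class of steps was needed in Section~\ref{sec:model}. Every model of $\CLP$ shares the property for which Morris built his model \cite{Morris,K:Morris}: choice cannot be restored without adding ordinals.

\begin{corollary}
If $M$ is a transitive model of $\ZF+\CLP$, then no transitive model $M'\supseteq M$ of $\ZF+\AC_\omega$ has the same ordinals. In particular, $\CLP$ fails in every symmetric extension of a model of $\ZFC$ by a set forcing.
\end{corollary}
\begin{proof}
Otherwise, let $\Omega=\omega_2^{M'}$. In $M$ there are a lattice $L$ and an isomorphism of $\Conc L$ with $S(\Omega)$. Both semilattices are absolute, and this contradicts Theorem~\ref{thm:cc} in $M'$.
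\end{proof}

\section{Two more applications}\label{sec:more}
In this section consistency is syntactic, and $T$ is a complete consistent first-order theory in an arbitrary language. A \emph{type} is a maximal consistent set of formulas, in a given finite set of free variables, which contains $T$.

\begin{lemma}\label{lem:types}
Assume $\FL$. Let $\Sigma$ be a non-empty set of types which is closed under renaming, repeating and deleting variables. Suppose that whenever $p,q\in\Sigma$ and $p\cup q\cup\{\varphi\}$ is consistent, it is contained in a member of $\Sigma$. Then $T$ has a model which realises exactly the types in $\Sigma$.
\end{lemma}
\begin{proof}
Introduce a relation symbol $R_\varphi$ for each formula $\varphi(v_0,\dots,v_{n-1})$. A type determines a finite structure in this new language, whose universe is its set of variables modulo the equalities in the type. Let $\cK$ consist of the copies of the structures given by $\Sigma$. It is closed under substructures.

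Suppose that $p(\bar x,\bar y)$ and $q(\bar x,\bar z)$ in $\Sigma$ agree on $\bar x$, where the three tuples are disjoint and $\bar x$ may be empty. For $\psi\in p$ and $\chi\in q$, both $\exists\bar y\,\psi$ and $\exists\bar z\,\chi$ are in the common restriction. So $p\cup q$ is consistent and extends to a member of $\Sigma$. Hence $\cK$ is an amalgamation class. Let $M$ be a limit.

For a tuple $\bar a$ in $M$, let $\tp(\bar a)=\{\varphi\mid R_\varphi(\bar a)\}$. Up to renaming, these are exactly the members of $\Sigma$. If $\exists y\,\varphi(\bar x,y)\in\tp(\bar a)$, then $\tp(\bar a)\cup\{\varphi\}$ extends to a member of $\Sigma$, and since $M$ is a limit there is $b\in M$ with $\varphi\in\tp(\bar a,b)$. Interpret each symbol of the original language using its atomic formula. The witnesses just found make the functions total, and by induction on $\varphi$ we have $M\models\varphi(\bar a)$ if and only if $\varphi\in\tp(\bar a)$.
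\end{proof}

\subsection{Atomic models}
The theory $T$ is \emph{atomic} if every formula consistent with it belongs to an isolated type, and a model is atomic if it realises only isolated types. Countable atomic theories have atomic models. Laskowski and Shelah \cite{LS} gave, in $\ZFC$, an atomic theory of size $\aleph_2$ which does not.

\begin{corollary}
Assume $\FL$. Then every atomic theory has an atomic model.
\end{corollary}
\begin{proof}
Let $\Sigma$ be the set of isolated types, which is closed under the operations on variables. If $\psi$ and $\chi$ isolate $p$ and $q$, and $p\cup q\cup\{\varphi\}$ is consistent, take an isolated type in all the variables involved which contains $\psi\land\chi\land\varphi$. So Lemma~\ref{lem:types} applies.
\end{proof}

\subsection{Scott sets}
A \emph{Scott set} is a non-empty $\mathcal X\subseteq\mathcal P(\omega)$ which is closed under recursive joins and Turing reducibility, and contains a branch through each infinite binary tree that it contains. The \emph{standard system} of a nonstandard model of $\PA$ consists of the traces on $\omega$ of its parametrically definable sets. Scott's problem asks whether every Scott set is a standard system. In $\ZFC$ this holds for Scott sets of size at most $\aleph_1$ \cite{Scott,KN}, and so for all of them under the Continuum Hypothesis; see \cite{Virtual} for a recent discussion.

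\begin{corollary}
$\FL$ implies that every Scott set is the standard system of a model of $\PA$. This conclusion is therefore consistent with $\ZF$, the reals being well-orderable, and $2^{\aleph_0}=\aleph_2$.
\end{corollary}
\begin{proof}
We use the types behind Wilmers' $\mathcal X$-saturated models \cite{Wilmers}. Every consistent set of formulas of arithmetic in finitely many free variables which belongs to $\mathcal X$ has a completion in $\mathcal X$. So we can fix a completion $T\in\mathcal X$ of $\PA$, and Lemma~\ref{lem:types} applies to the set of types which belong to $\mathcal X$. Let $M$ be the model it gives.

For $A\in\mathcal X$, consider the formulas which say, for each $n$, that $v>n$ and that the $n$th prime does or does not divide $v$, according to whether $n\in A$. Together with $T$ they form a consistent set in $\mathcal X$, so they are realised in $M$. Thus $M$ is nonstandard and $A$ is in its standard system. Conversely, the trace on $\omega$ of a set defined from $\bar a$ is recursive in $\tp(\bar a)$, and so it is in $\mathcal X$.

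For the last assertion apply Theorem~\ref{thm:model} to a model of $2^{\aleph_0}=\aleph_2$, with $\lambda=\omega_3$.
\end{proof}

Any other value of the continuum can be preserved in the same way. The models obtained here need not be well-orderable, so this does not decide Scott's problem in $\ZFC$.

\section{Further research}
Theorem~\ref{thm:cc} rules out every choice principle which implies $\AC_\omega$. It says nothing about those which do not.

\begin{question}
Is $\CLP$ consistent with the Boolean Prime Ideal theorem? Is it consistent with ``every infinite set has a countably infinite subset''?
\end{question}

We obtained $\CLP$ from a principle which has nothing to do with lattices, and it would be interesting to know how much was lost on the way.

\begin{question}
Does $\CLP$ imply $\FL$? Does it at least imply that every distributive algebraic lattice is the lattice of normal subgroups of a group?
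\end{question}

\appendix
\section{History of the barrier at \texorpdfstring{$\aleph_2$}{aleph 2}}
Funayama and Nakayama proved in 1942 that the congruence lattice of a lattice is distributive, and Dilworth soon proved the converse for finite lattices. The first published proof is due to Gr\"atzer and Schmidt in 1962. A detailed account, with references, is in the introduction to \cite{Wehrung}.

Huhn's theorem was strengthened in \cite{GLW}, where the representing lattice is made locally finite and relatively complemented with zero, still assuming at most $\aleph_1$ compact elements. The analogous problem for groups goes back to Schmidt in 1969. R\r{u}\v{z}i\v{c}ka, T\r{u}ma and Wehrung \cite{RTW} solved it in $\ZFC$, positively up to $\aleph_1$ using locally finite groups, and negatively at $\aleph_2$. Corollary~\ref{cor:clp} consists of exactly these two positive theorems with the bound removed.

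The same barrier is familiar in model theory. Besides \cite{LS}, it appears in the work of Knight, Montalb\'an and Schweber \cite{KMS} and of Kaplan and Shelah \cite{KS}, who ask when a structure whose isomorphism type does not depend on the generic filter has a copy in the ground model. Over $\ZFC$ the answer is positive when the forcing keeps $\omega_2$ uncountable, and negative in general. The Fra\"iss\'e limit of an amalgamation class, formed after a collapse, is a structure of this kind. Theorem~\ref{thm:model} shows that without choice we can have the limits and avoid the collapse. Placing a generic structure on a set of Cohen generics is an old device, used for example by Monro \cite{Monro} to add an amorphous set to Cohen's model.
\end{document}
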